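\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Aleksandrov's projection theorem in complex vector spaces}
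\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex analogue of Aleksandrov's projection theorem is shown to be false in every dimension $n\geq 3$: the Lie ball in $\CC^n$ and a euclidean ball have projections of the same volume onto each complex subspace of dimension greater than $n/2$. Moreover, every irreducible bounded symmetric domain has constant brightness with respect to complex hyperplanes. As a consequence, this brightness does not even determine the volume up to a universal factor. In the positive direction, complex ellipsoids are shown to be determined by the volumes of their complex projections among circled bodies with a support function of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Can a symmetric convex body be recognized from the sizes of its shadows?} In $\RR^n$ it can. If $K$ and $L$ are origin-symmetric compact convex sets of dimension greater than $m\geq 1$ and
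\begin{equation}\label{eq:aleksandrov}
\vol(P_EK)=\vol(P_EL)
\end{equation}
for every $m$-dimensional subspace $E$, then $K=L$. Here $P_E$ is the orthogonal projection onto $E$ and $\vol$ is Lebesgue measure in $E$. This theorem of Aleksandrov \cite{aleksandrov37} is the basic uniqueness result for projections in geometric tomography, see \cite[Theorem~3.3.6]{gardner06}. It implies in particular that a symmetric body of constant brightness is a ball. In this paper we decide whether the theorem holds over the complex numbers.

The role of symmetric bodies is played in $\CC^n$ by the unit balls of complex norms. These are the convex bodies which are \emph{circled}, i.e.\ satisfy $e^{it}K=K$ for all $t\in\RR$. The question is thus whether \eqref{eq:aleksandrov}, for all $E$ in the Grassmannian $\Gr_m(\CC^n)$ of complex $m$-dimensional subspaces, forces two circled bodies to coincide. For $m=1$ it does, since the projection onto a complex line is a disc whose radius is a value of the support function.

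The corresponding theory for sections is well developed. A circled body is determined by the volumes of its sections by complex hyperplanes, the complex Busemann--Petty problem was solved by Koldobsky, K\"onig, and Zymonopoulou \cite{kkz08}, and there is a theory of complex intersection bodies \cite{kpz13}. Much less is known about projections. The complex projection bodies of Abardia and Bernig \cite{abardia_bernig11}, studied further by Haberl \cite{haberl19} and by Ellmeyer and Hofst\"atter \cite{ellmeyer_hofstaetter}, are linear transforms of the surface area measure and do not record the volumes of shadows. These volumes appear, averaged over $E$, in hermitian integral geometry \cite{alesker03,bernig_fu11} and in the work of Saroglou and Wannerer \cite{saroglou_wannerer} on complex affine quermassintegrals. For characterizations of complex ellipsoids by the shapes of their projections, see \cite{arocha_etal}. To our knowledge, the uniqueness question was undecided in every case $2\leq m\leq n-1$. Aleksandrov's proof does not apply, because the complex subspaces have measure zero in the real Grassmannian and \eqref{eq:aleksandrov} no longer gives access to an area measure.

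We now state our results. We write $B$ for the euclidean unit ball and $\omega_k$ for the volume of the unit ball of $\RR^k$. The \emph{Lie ball} is the circled convex body
$$L^n=\sqrt2\,\conv\{e^{it}p\colon t\in\RR,\ p\in\RR^n,\ |p|=1\}\subset\CC^n.$$
It has inradius $1$ and circumradius $\sqrt2$ for $n\geq 2$.

\begin{theoremA}
If $n/2<m<n$, then
$$\vol(P_EL^n)=2\,\omega_{2m}\qquad\text{for every }E\in\Gr_m(\CC^n).$$
Hence $L^n$ and the ball $2^{1/(2m)}B$ satisfy \eqref{eq:aleksandrov} for all $E\in \Gr_m(\CC^n)$.
\end{theoremA}

In particular, circled convex bodies in $\CC^n$ are determined by the volumes of their projections onto complex hyperplanes only if $n=2$. If sets of any complex dimension greater than $m$ are admitted, as in the real theorem, then uniqueness fails for all $2\leq m\leq n-1$ (Corollary~\ref{cor:all}).

The interior of $L^n$ is the bounded symmetric domain of type IV, and the phenomenon extends to all irreducible bounded symmetric domains. We take these in their circled convex realization and use the hermitian inner product which is invariant under the linear automorphisms, scaled so that the inradius is $1$.

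\begin{theoremB}
Let $K\subset\CC^n$ be the closure of an irreducible bounded symmetric domain of rank at least $2$ with characteristic multiplicity $a\geq 1$. If $2\leq 2(n-m)\leq a+1$, then
\begin{equation}\label{eq:main}
\frac{\vol(P_EK)}{\omega_{2m}}=\frac{\vol(K)}{\omega_{2n}}\qquad\text{for every }E\in\Gr_m(\CC^n).
\end{equation}
In particular, \eqref{eq:main} always holds for $m=n-1$.
\end{theoremB}

For example, the unit ball of the operator norm on complex matrices casts shadows of equal volume on all complex hyperplanes. In Section~\ref{sec:examples} we deduce that two circled bodies can have the same complex brightness function although their volumes differ by a factor of order $\sqrt n$. We also show there that the complex version of Shephard's problem has a negative answer for all $2\leq m\leq n-1$.

The main idea is to look at the characteristic flow on the boundary. For the bodies above, the characteristics through smooth points are unit circles. Moving half-way around them defines an involution which preserves surface area and conjugates the shape operator by the complex structure. The volume of a complex shadow is an integral of the second fundamental form. The involution replaces this integral by a moment of order two, which can be evaluated by the divergence theorem as long as the singular set is small.

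Singularities cannot be avoided in such examples. A complex ellipsoid is the image of $B$ under an invertible complex linear map.

\begin{theoremC}
Let $1\leq m\leq n-1$ and let $K\subset\CC^n$ be a circled convex body whose support function is of class $C^2$ on $\CC^n\setminus\{0\}$. If $L$ is a complex ellipsoid and \eqref{eq:aleksandrov} holds for all $E\in\Gr_m(\CC^n)$, then $K=L$.
\end{theoremC}

Two refinements of the problem are not settled here. We do not know whether there are counterexamples with nonempty interior when $2\leq m\leq n/2$, nor whether there is a counterexample in which both bodies have smooth support functions. By Theorem~C, neither body in such a smooth pair could be a complex ellipsoid.

\section{A curvature formula for complex projections}\label{sec:formula}

In this section we express the volume of the projection onto a complex hyperplane as a curvature integral. We begin by fixing notation.

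A convex body is a compact convex set with nonempty interior, and $h_K$ is its support function. Our reference for convex geometry is \cite{schneider14}. We write $(u,v)=\sum_j u_j\bar v_j$ and $\langle u,v\rangle=\Re(u,v)$, and we denote multiplication by $i$ by $J$. Traces and determinants are taken over $\RR$. For a real endomorphism $X$ of $\CC^n$ we put $X^J=J^{-1}XJ$. If $\ell$ is a unit vector, then $\ell^\perp$ is the complex hyperplane orthogonal to $\ell$, and $P_\ell$ and $\Pi_\ell$ are the orthogonal projections onto $\CC\ell$ and $\ell^\perp$. Whenever $P_\ell u\neq0$, we put
$$\tau_\ell(u)=\frac{JP_\ell u}{|P_\ell u|}.$$
This is a unit vector in $\CC\ell$ with $\langle\tau_\ell(u),u\rangle=0$.

Throughout this section $n\geq2$, $K\subset\CC^n$ is a convex body, and $M\subset\partial K$ is a relatively open subset which is a hypersurface of class $C^2$. We assume that the compact set $\Sigma=\partial K\setminus M$ satisfies
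\begin{equation}\label{eq:small}
\calH^{2n-2}(\Sigma)=0,
\end{equation}
where $\calH^k$ is Hausdorff measure. Integrals over $M$ are taken with respect to $\calH^{2n-1}$. We denote by $\nu$ the outer unit normal and by $S=d\nu$ the shape operator of $M$, which is symmetric and positive semidefinite. The map $x\mapsto x+\nu(x)$ sends $M$ injectively into $\partial(K+B)$ and has Jacobian $\det(I+S)\geq\tr S$. Therefore $S$ is integrable over $M$.

\begin{proposition}\label{prop:formula}
Let $\ell$ be a unit vector, $M_\ell=\{x\in M\colon P_\ell\nu(x)\neq0\}$, and $\tau=\tau_\ell\circ\nu$. Then
$$2\pi\vol(\Pi_\ell K)=\int_{M_\ell}\langle S\tau,\tau\rangle.$$
\end{proposition}

\begin{proof}
The restriction of $\Pi_\ell$ to $M_\ell$ is a submersion with Jacobian $|P_\ell\nu|$. By \eqref{eq:small}, almost every $w\in\Pi_\ell K$ is an interior point of $\Pi_\ell K$ and lies outside $\Pi_\ell\Sigma$. For such $w$ the section $K_w=K\cap(w+\CC\ell)$ is a planar convex body. Its boundary is a closed $C^2$ curve in $M_\ell$, because points of $M\setminus M_\ell$ project to $\partial(\Pi_\ell K)$. This curve has unit tangent $\tau$ and, by Meusnier's theorem, curvature $\langle S\tau,\tau\rangle/|P_\ell\nu|$. Its total curvature is $2\pi$, so the coarea formula gives
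$$\int_{M_\ell}\langle S\tau,\tau\rangle=\int_{\Pi_\ell K}\int_{\partial K_w}\frac{\langle S\tau,\tau\rangle}{|P_\ell\nu|}\,d\calH^1\,dw=2\pi\vol(\Pi_\ell K).\qedhere$$
\end{proof}

The same slicing argument, averaged over $\ell$, leads to a known Crofton formula for complex lines, cf.\ \cite{abardia_etal12}. Condition \eqref{eq:small} also allows us to ignore $\Sigma$ when integrating by parts.

\begin{lemma}\label{lem:div}
If $X$ is a bounded $C^1$ tangent vector field on $M$ with integrable divergence, then $\int_M\dive X=0$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, cover $\Sigma$ by finitely many open balls $B(p_j,r_j)$ with $p_j\in\Sigma$ and $\sum_j r_j^{2n-2}<\varepsilon$. Choose smooth functions $0\leq\chi_j\leq1$ which vanish on $B(p_j,r_j)$, equal $1$ outside $B(p_j,2r_j)$, and satisfy $|\nabla\chi_j|\leq2/r_j$. Put $\chi=\prod_j\chi_j$. The monotonicity of the surface area of convex bodies gives $\calH^{2n-1}(\partial K\cap B(p,r))\leq 2n\,\omega_{2n}r^{2n-1}$, and hence $\int_M|\nabla\chi|\leq C_n\varepsilon$. Since $\chi X$ has compact support in $M$,
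$$\Big|\int_M\chi\dive X\Big|=\Big|\int_M\langle\nabla\chi,X\rangle\Big|\leq C_n\varepsilon\sup|X|.$$
As $\varepsilon\to0$ we have $\chi\to1$ pointwise on $M$, and the lemma follows by dominated convergence.
\end{proof}

\section{Hopf bodies}\label{sec:hopf}

We now isolate the property of bounded symmetric domains which is responsible for \eqref{eq:main}.

\begin{definition}\label{def:hopf}
Let $1\leq m\leq n-1$. A convex body $K\subset\CC^n$ is a \emph{Hopf body of order $m$} if there is a relatively open subset $M\subset\partial K$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ is a smooth hypersurface.
\item[(ii)] $\calH^{2m}(\partial K\setminus M)=0$.
\item[(iii)] For all $x\in M$ and $t\in\RR$, the point $\Phi_t(x)=x+(e^{it}-1)\nu(x)$ lies in $M$ and has outer unit normal $e^{it}\nu(x)$.
\end{enumerate}
\end{definition}

The maps $\Phi_t$ form the flow of the characteristic vector field $J\nu$. Note that (ii) implies \eqref{eq:small}.

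\begin{theorem}\label{thm:hopf}
If $K\subset\CC^n$ is a Hopf body of order $m$, then \eqref{eq:main} holds.
\end{theorem}

In the proof, which occupies the rest of this section, $K$ and $M$ are as in Definition~\ref{def:hopf}.

\subsection{An involution of the boundary}

Put
$$\sigma(x)=\Phi_\pi(x)=x-2\nu(x)\qquad\text{and}\qquad y(x)=x-\nu(x).$$
By (iii), $\sigma$ is a smooth involution of $M$ with $\nu\circ\sigma=-\nu$ and $y\circ\sigma=y$. Let $D_x$ be the symmetric endomorphism of $\CC^n$ which equals $I-S_x$ on $T_xM$ and annihilates $\nu(x)$. Thus $dy=D$ on $TM$.

\begin{lemma}\label{lem:involution}
The involution $\sigma$ preserves the measure on $M$, and
$$D_{\sigma(x)}=(D_x)^J\qquad\text{for every }x\in M.$$
In particular, $\tr S$ is invariant under $\sigma$.
\end{lemma}

\begin{proof}
Differentiating $\nu(\Phi_t(x))=e^{it}\nu(x)$ at $t=0$ gives $SJ\nu=J\nu$. Hence $D$ vanishes on $\CC\nu$, and $S$ preserves the complex hyperplane $H=\nu^\perp$. This hyperplane is the same at $x$ and at $\Phi_t(x)$. Writing $S=S_x$ and differentiating the same identity in the direction $v\in H$, we obtain
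\begin{equation}\label{eq:transport}
S_{\Phi_t(x)}\big(v+(e^{it}-1)Sv\big)=e^{it}Sv.
\end{equation}
Take $t=\pi/2$. Since $S_{\Phi_t(x)}$ is symmetric, the expression $\langle JSv,w-Sw+JSw\rangle$ is symmetric in $v,w\in H$. The term $\langle JSv,JSw\rangle$ is symmetric by itself, so $(I-S)JS$ is a symmetric endomorphism of $H$. Its transpose is $-SJ(I-S)$, and therefore
\begin{equation}\label{eq:maeda}
JS+SJ=2SJS\qquad\text{on }H.
\end{equation}

The differential of $\sigma$ maps $J\nu$ to $-J\nu$ and restricts to $R=I-2S$ on $H$. By \eqref{eq:maeda} we have $RJR=J$. Thus $|\det R|=1$, and $\sigma$ preserves the measure. For $t=\pi$, equation \eqref{eq:transport} reads $S_{\sigma(x)}R=-S$, while \eqref{eq:maeda} gives
$$J^{-1}SJR=J^{-1}(SJ-2SJS)=-S.$$
As $R$ is invertible, $S_{\sigma(x)}=J^{-1}SJ$ on $H$. Hence $D_{\sigma(x)}$ and $(D_x)^J$ agree on $H$, and both vanish on $\CC\nu$.
\end{proof}

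Hypersurfaces for which $J\nu$ is a principal direction are known as Hopf hypersurfaces, and \eqref{eq:maeda} is the flat case of an identity which goes back to Maeda \cite{maeda76}; see also \cite{cecil_ryan82}.

\subsection{Projections onto hyperplanes}

By Lemma~\ref{lem:involution}, an integrable function on $M$ which is odd under $\sigma$ has integral zero. We use this to compute the moments that we need. The integration by parts below is of the kind which underlies McMullen's relations between Minkowski tensors \cite{mcmullen97}.

\begin{lemma}\label{lem:moments}
We have $\calH^{2n-1}(M)=2n\vol(K)$ and $\int_MD=0$.
\end{lemma}

\begin{proof}
Since $\langle y,\nu\rangle$ is odd under $\sigma$,
$$2n\vol(K)=\int_M\langle x,\nu\rangle=\int_M\big(1+\langle y,\nu\rangle\big)=\calH^{2n-1}(M).$$
Now fix $v\in\CC^n$ and put $v^\top=v-\langle v,\nu\rangle\nu$. The tangent vector field $X=\langle y,v\rangle v^\top$ is bounded, and
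$$\dive X=\langle Dv,v\rangle-\langle y,v\rangle\langle v,\nu\rangle\tr S.$$
Both terms on the right are integrable, and the second one is odd under $\sigma$. Lemma~\ref{lem:div} yields $\int_M\langle Dv,v\rangle=0$. Since $D$ is symmetric, the claim follows.
\end{proof}

\begin{proposition}\label{prop:hyperplane}
For every unit vector $\ell$,
$$\vol(\Pi_\ell K)=\frac n\pi\vol(K)=\frac{\omega_{2n-2}}{\omega_{2n}}\vol(K).$$
\end{proposition}

\begin{proof}
By Fubini's theorem, $M\setminus M_\ell$ is a null set for almost every $\ell$. By continuity it is enough to consider such $\ell$. Since $\tau$ is a unit tangent vector, Proposition~\ref{prop:formula} gives
$$2\pi\vol(\Pi_\ell K)=\calH^{2n-1}(M)-\int_M\langle D\tau,\tau\rangle.$$
We have $\tau\circ\sigma=-\tau$, and $\tau,J\tau$ is an orthonormal basis of $\CC\ell$. Hence, by Lemmas~\ref{lem:involution} and~\ref{lem:moments},
$$2\int_M\langle D\tau,\tau\rangle=\int_M\big(\langle D\tau,\tau\rangle+\langle DJ\tau,J\tau\rangle\big)=\tr\Big(P_\ell\int_MD\Big)=0.$$
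The first identity of Lemma~\ref{lem:moments} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hopf}}

To pass to higher codimension, we show that generic projections of Hopf bodies are Hopf bodies. The point is that shadow boundaries are invariant under the characteristic flow. The relevance of this condition for the volume of shadows is familiar from the work of Abbondandolo and Matveyev \cite{abbondandolo_matveyev13} on symplectic images of the ball.

\begin{lemma}\label{lem:inherit}
Suppose $m\leq n-2$. For almost every unit vector $\ell$, the projection $K'=\Pi_\ell K$ is a Hopf body of order $m$ in $\ell^\perp$.
\end{lemma}

\begin{proof}
The map $M\times S^{2n-1}\to\CC$, $(x,\ell)\mapsto(\nu(x),\ell)$, is a submersion at each of its zeros, as one sees by moving $\ell$ in the directions $\nu(x)$ and $J\nu(x)$. By the parametric transversality theorem, for almost every $\ell$ the origin is a regular value of $P_\ell\nu\colon M\to\CC\ell$. Fix such an $\ell$. Then
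$$\Gamma=\{x\in M\colon P_\ell\nu(x)=0\}$$
is a smooth submanifold of dimension $2n-3$, and $M'=\Pi_\ell\Gamma$ is contained in $\partial K'$.

Let $x\in\Gamma$. Then $\CC\ell\subset T_xM$, and $P_\ell S\colon T_xM\to\CC\ell$ is surjective. Its transpose, the restriction of $S$ to $\CC\ell$, is thus injective. Since $S$ is positive semidefinite,
\begin{equation}\label{eq:positive}
\langle Sv,v\rangle>0\qquad\text{for }0\neq v\in\CC\ell.
\end{equation}
This has two consequences. First, $T_x\Gamma=\ker(P_\ell S)$ meets $\CC\ell$ only in $0$, so that $\Pi_\ell|_\Gamma$ is an immersion. Second,
\begin{equation}\label{eq:fibre}
K\cap(x+\CC\ell)=\{x\}.
\end{equation}
Indeed, $x+\CC\ell$ lies in the supporting hyperplane at $x$. A second point of the intersection would give a segment in $\partial K$ which starts at $x$ in a direction from $\CC\ell$, contradicting \eqref{eq:positive}.

Every point of $K$ above $\partial K'$ has an outer normal in $\ell^\perp$ and hence belongs to $\Gamma$ or to $\Sigma=\partial K\setminus M$. Together with \eqref{eq:fibre} this shows
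$$M'=\partial K'\setminus\Pi_\ell\Sigma.$$
Thus $M'$ is relatively open in $\partial K'$ and satisfies (ii). By \eqref{eq:fibre} and the compactness of $K$, the immersion $\Pi_\ell\colon\Gamma\to M'$ has a continuous inverse, which proves (i). The outer unit normal of $K'$ at $\Pi_\ell x$, $x\in\Gamma$, is $\nu(x)$. Finally, $\Phi_t(\Gamma)=\Gamma$ and $\Pi_\ell\Phi_t(x)=\Pi_\ell x+(e^{it}-1)\nu(x)$ for $x\in\Gamma$, which proves (iii).
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:hopf}]
We use induction on $n-m$. The case $n-m=1$ is Proposition~\ref{prop:hyperplane}. If $n-m\geq2$, then by Lemma~\ref{lem:inherit}, the inductive hypothesis, and Proposition~\ref{prop:hyperplane},
$$\frac{\vol(P_EK)}{\omega_{2m}}=\frac{\vol(\Pi_\ell K)}{\omega_{2n-2}}=\frac{\vol(K)}{\omega_{2n}}$$
for almost every $\ell$ and every $E\in\Gr_m(\ell^\perp)$. These subspaces are dense in $\Gr_m(\CC^n)$, and $\vol(P_EK)$ is continuous in $E$.
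\end{proof}

\section{Bounded symmetric domains}\label{sec:domains}

In this section we verify the conditions of Definition~\ref{def:hopf} for the bodies of Theorems~A and~B. For the Lie ball this takes only linear algebra.

\subsection{The Lie ball}

Put $u\cdot u=\sum_j u_j^2$. The definition of $L^n$ gives
\begin{equation}\label{eq:support}
h_{L^n}(u)^2=2\max_t|\Re(e^{-it}u)|^2=|u|^2+|u\cdot u|.
\end{equation}

\begin{lemma}\label{lem:lie}
If $n/2<m<n$, then $L^n$ is a Hopf body of order $m$.
\end{lemma}

\begin{proof}
Identify $x\in\CC^n$ with the real $n\times2$ matrix whose columns are the real and imaginary parts $x'$, $x''$ of $x$. Its singular value decomposition reads
\begin{equation}\label{eq:svd}
x=e^{i\theta}(s_1p+is_2q),\qquad s_1\geq s_2\geq0,
\end{equation}
with orthonormal $p,q\in\RR^n$. By \eqref{eq:support}, $h_{L^n}$ is $\sqrt2$ times the operator norm, so $L^n=\{s_1+s_2\leq\sqrt2\}$.

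Let $M$ be the set of boundary points with $s_2>0$. The norm $s_1+s_2=(|x|^2+2|x'\wedge x''|)^{1/2}$ is smooth where $s_2>0$, which gives (i). The complement of $M$ in $\partial L^n$ is the $n$-dimensional manifold $\{\sqrt2e^{i\theta}p\colon\theta\in\RR,\ p\in\RR^n,\ |p|=1\}$. Since $n<2m$, (ii) holds.

For $x\in M$ as in \eqref{eq:svd}, put $u=e^{i\theta}(p+iq)/\sqrt2$. Then $|u|=1$, $u\cdot u=0$, and $\langle x,u\rangle=1=h_{L^n}(u)$, so that $\nu(x)=u$. Moreover,
$$x=u+c\,\bar u,\qquad c=e^{2i\theta}\,\frac{s_1-s_2}{\sqrt2},\qquad |c|<1.$$
Conversely, suppose $|u|=1$, $u\cdot u=0$, and $c=|c|e^{2i\theta}$ with $|c|<1$. Then $e^{-i\theta}u=(p+iq)/\sqrt2$ with orthonormal $p,q\in\RR^n$, and $u+c\,\bar u$ has the form \eqref{eq:svd} with $s_{1,2}=(1\pm|c|)/\sqrt2$. It is therefore a point of $M$ with normal $u$. Now (iii) follows from
$$\Phi_t(u+c\,\bar u)=e^{it}u+(ce^{it})\,\overline{e^{it}u}.\qedhere$$
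\end{proof}

\begin{proof}[Proof of Theorem~A]
Since $n\leq2m-1$, formula \eqref{eq:support} shows that $L^n$ is the projection of $L^{2m-1}$ onto $\CC^n\subset\CC^{2m-1}$. Hence we may assume $n=2m-1$. By Lemma~\ref{lem:lie} and Theorem~\ref{thm:hopf}, $\vol(P_EL^n)$ does not depend on $E$. We evaluate it for the subspace $E$ spanned by
$$e_1,\quad e_2+ie_3,\quad\ldots,\quad e_{2m-2}+ie_{2m-1}.$$
For $u\in E$ we have $u\cdot u=u_1^2$ and so $h_{L^n}(u)^2=|u|^2+|u_1|^2$. Thus $P_EL^n$ is an ellipsoid with two semi-axes of length $\sqrt2$ and all others of length $1$. Its volume is $2\omega_{2m}$.
\end{proof}

Comparing with \eqref{eq:main}, we recover the classical value $\vol(L^n)=2\omega_{2n}$, see \cite{hua63}. The range of $m$ in Theorem~A is optimal. If $2m\leq n$, then $u\cdot u$ vanishes identically on some $E\in\Gr_m(\CC^n)$, and $P_EL^n$ is a unit ball. The projection onto $\CC^m$, on the other hand, is $L^m$ and has a larger volume.

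\begin{corollary}\label{cor:all}
For all $2\leq m\leq n-1$ there exist distinct circled compact convex sets in $\CC^n$ of complex dimension $m+1$ which satisfy \eqref{eq:aleksandrov} for every $E\in\Gr_m(\CC^n)$.
\end{corollary}

\begin{proof}
Take $L^{m+1}$ and the ball of radius $2^{1/(2m)}$ in $\CC^{m+1}\subset\CC^n$. If $P_E\colon\CC^{m+1}\to E$ is not surjective, then both projections have volume zero. Otherwise this map is the orthogonal projection onto a complex hyperplane of $\CC^{m+1}$ followed by a linear isomorphism, and Theorem~A applies because $2m>m+1$.
\end{proof}

\subsection{The general case}

We recall the facts that we need from Loos \cite[\S\S3--6]{loos77}. Let $K\subset\CC^n$ be as in Theorem~B and let $r$ be the rank. The space $\CC^n$ is a simple hermitian Jordan triple system, and its minimal tripotents are unit vectors.
\begin{enumerate}
\item[(a)] Every $x\in\CC^n$ can be written as $x=\lambda_1c_1+\cdots+\lambda_rc_r$, where $c_1,\ldots,c_r$ is a frame of orthogonal minimal tripotents and the numbers $\lambda_1\geq\cdots\geq\lambda_r\geq0$ are determined by $x$. We have $K=\{\lambda_1\leq1\}$. If $c_1,c_2,\ldots,c_r$ is a frame, then so is $e^{it}c_1,c_2,\ldots,c_r$.
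\item[(b)] For $1\leq k\leq r$, the set $X_k$ of points of $K$ for which exactly $k$ of the $\lambda_j$ equal $1$ is a real analytic submanifold of $\CC^n$ of real codimension $k+ak(k-1)/2$.
\item[(c)] The hypersurface $X_1$ is open in $\partial K$, and its outer unit normal at $x$ is $c_1$.
\end{enumerate}
For rectangular matrices, (a) is the singular value decomposition. The multiplicity $a$ equals $2$ for rectangular, $1$ for symmetric, and $4$ for skew-symmetric matrices. It equals $n-2$ for the Lie ball, and $6$ and $8$ for the two exceptional domains.

\begin{proof}[Proof of Theorem~B]
Put $M=X_1$. By (b), $\partial K\setminus M$ is a finite union of manifolds of dimension at most $2n-a-2<2m$. By (a) and (c),
$$\Phi_t(x)=e^{it}c_1+\lambda_2c_2+\cdots+\lambda_rc_r$$
lies in $M$ and has normal $e^{it}c_1$ whenever $x\in M$. Thus $K$ is a Hopf body of order $m$, and Theorem~\ref{thm:hopf} applies.
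\end{proof}

\section{Proof of Theorem C}\label{sec:smooth}

We treat projections onto hyperplanes first. Let $n\geq 2$ and let $K\subset\CC^n$ be a circled convex body whose support function $h$ is of class $C^2$ away from the origin. Let $Q$ be the real Hessian of $h^2/2$, a positive semidefinite matrix of size $2n$, and put
$$C=h^{-2n}\cof Q,$$
where $\cof$ is the cofactor matrix. Integrals in this section are taken over $S^{2n-1}$ with respect to $\calH^{2n-1}$.

\begin{lemma}\label{lem:sphere}
For every unit vector $\ell$,
$$2\pi\vol(\Pi_\ell K)=\int\langle C\tau_\ell,\tau_\ell\rangle\,du.$$
\end{lemma}

\begin{proof}
Fix a unit vector $u$ and let $A$ be the restriction of $\nabla^2h(u)$ to the tangent space of the sphere. We have $Q=h\nabla^2h+\nabla h\otimes\nabla h$, as well as $(\nabla^2h)u=0$ and $\langle\nabla h,u\rangle=h$. Hence, for every tangent vector $v$,
$$\det(Q+t\,v\otimes v)=h^{2n+1}\det\Big(A+\frac th\,v\otimes v\Big).$$
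Differentiation at $t=0$ gives $\langle Cv,v\rangle=\langle(\cof A)v,v\rangle$.

If $A$ is positive definite everywhere, then $\partial K$ is of class $C^2$ and the inverse of the Gauss map has differential $A=S^{-1}$. The lemma is then Proposition~\ref{prop:formula} after a change of variables. In general, apply this to $K+\varepsilon B$ and let $\varepsilon\to0$.
\end{proof}

For a circled $C^2$ function $\psi$ on $S^{2n-1}$, extended to $\CC^n\setminus\{0\}$ with degree of homogeneity $2$, we define
$$\Lambda(\psi)=\int\tr\big(C\,(\nabla^2\psi-(\nabla^2\psi)^J)\big)\,du.$$

\begin{lemma}\label{lem:vanish}
If $\vol(\Pi_\ell K)$ does not depend on $\ell$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Let $\calH_{k,k}$ be the space of real spherical harmonics of bidegree $(k,k)$. The sum of these spaces is dense in the circled $C^2$ functions, and $\Lambda$ is continuous in the $C^2$ norm. The extensions of the elements of $\calH_{0,0}\oplus\calH_{1,1}$ are the hermitian forms. Their Hessians commute with $J$, so $\Lambda$ vanishes on them. It remains to consider $g\in\calH_{k,k}$ with $k\geq2$. Such a function is orthogonal to all hermitian forms.

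Put $\rho(u)=|P_\ell u|$ and $\phi_\ell=\rho^2\log\rho$. The function $\phi_\ell$ belongs to $W^{2,1}_{\mathrm{loc}}$, and
$$\nabla^2\phi_\ell=(2\log\rho+1)P_\ell+2\,\nabla\rho\otimes\nabla\rho.$$
Since $\nabla\rho$ and $\tau_\ell=J\nabla\rho$ form an orthonormal basis of $\CC\ell$, we obtain
$$\nabla^2\phi_\ell-(\nabla^2\phi_\ell)^J=2P_\ell-4\,\tau_\ell\otimes\tau_\ell.$$
Lemma~\ref{lem:sphere} therefore takes the form
\begin{equation}\label{eq:split}
8\pi\vol(\Pi_\ell K)=2\int\tr(CP_\ell)\,du-\int\tr\big(C\,(\nabla^2\phi_\ell-(\nabla^2\phi_\ell)^J)\big)\,du.
\end{equation}
As functions of $\ell$, the left-hand side and the first term on the right are hermitian forms. The function $\phi_g=\int g(\ell)\phi_\ell\,d\ell$ is homogeneous of degree $2$, because $\phi_\ell(tu)=t^2\phi_\ell(u)+t^2\log t\,|(u,\ell)|^2$ for $t>0$. Multiplying \eqref{eq:split} by $g(\ell)$ and integrating, we thus find $\Lambda(\phi_g)=0$.

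By the Funk--Hecke formula, $\phi_g=\mu_kg$ on the sphere for some constant $\mu_k$. The zonal function of $\calH_{k,k}$ is the Jacobi polynomial of degree $k$ in $s=|(u,\ell)|^2$ for the weight $(1-s)^{n-2}$ on $[0,1]$, see \cite{folland75}, and $s$ has density $(n-1)(1-s)^{n-2}$ for uniformly distributed $\ell$. By Rodrigues' formula, $\mu_k$ is a nonzero multiple of
$$\int_0^1s\log s\;\frac{d^k}{ds^k}\big(s^k(1-s)^{k+n-2}\big)\,ds=(k-2)!\int_0^1s(1-s)^{k+n-2}\,ds>0.$$
Here we have integrated by parts $k$ times; all boundary terms vanish. Hence $\Lambda(g)=0$.
\end{proof}

\begin{proposition}\label{prop:ball}
If $\vol(\Pi_\ell K)=\omega_{2n-2}$ for all $\ell$, then $K=B$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:vanish} to $\psi=h^2/2$, we obtain
\begin{equation}\label{eq:amgm}
\int h^{-2n}\Big(\tr\big((\cof Q)\,Q^J\big)-2n\det Q\Big)\,du=0.
\end{equation}
The integrand is nonnegative. This is clear where $\det Q=0$. Where $\det Q>0$, the matrix $Q^{-1}Q^J$ is diagonalizable with positive eigenvalues and has determinant $1$. By the inequality of arithmetic and geometric means, its trace is at least $2n$, with equality only if $Q^J=Q$. Since $Q$ is continuous and homogeneous of degree $0$, it follows from \eqref{eq:amgm} that $Q^J=Q$ on the open set
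$$U=\{u\in\CC^n\setminus\{0\}\colon\det Q(u)>0\}.$$
This set is not empty, as it contains every point where $h$ attains its minimum on the sphere.

In terms of Wirtinger derivatives, $Q^J=Q$ means $\partial_j\partial_k\psi=\bar\partial_j\bar\partial_k\psi=0$ for all $j,k$. Each third derivative of $\psi$ involves two derivatives of the same type, so all of them vanish on $U$ in the sense of distributions. Thus $Q$ is constant on each component of $U$. By the continuity of $Q$, such a component is closed in $\CC^n\setminus\{0\}$ and hence equals $\CC^n\setminus\{0\}$. We conclude that $h(u)^2=\langle Qu,u\rangle$ with a constant, positive definite matrix $Q$ which commutes with $J$.

For this ellipsoid, $\vol(\Pi_\ell K)=\omega_{2n-2}(\det Q)^{1/2}\langle Q^{-1}\ell,\ell\rangle$. The hypothesis forces $Q$ to be a multiple of the identity, and then $Q=I$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~C]
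Condition \eqref{eq:aleksandrov} for all $E\in\Gr_m(\CC^n)$ says that $\vol(TK)=\vol(TL)$ for every complex linear map $T\colon\CC^n\to\CC^m$. It is therefore preserved by invertible complex linear maps, and we may assume $L=B$. Let $W\in\Gr_{m+1}(\CC^n)$. The body $P_WK$ is circled and has the support function $h_K|_W$, which is of class $C^2$ away from the origin. By Proposition~\ref{prop:ball} it is the unit ball of $W$. Since $W$ was arbitrary, $K=B$.
\end{proof}

\section{Examples and Shephard's problem}\label{sec:examples}

We close with some further consequences and a complement. The first example shows that the failure of uniqueness is not confined to isolated pairs of bodies.

\begin{example}
Let $n/2+1\leq m\leq n-1$. For $0\leq\lambda\leq1$, define $L_\lambda\subset\CC^n$ by
$$h_{L_\lambda}(u)^2=|u|^2+|u_1^2+\cdots+u_{n-1}^2+\lambda u_n^2|.$$
If $\lambda=\cos2\theta$, then $L_\lambda$ is unitarily equivalent to the projection of $L^{n+1}$ onto the span of $e_1,\ldots,e_{n-1}$ and $\cos\theta\,e_n+i\sin\theta\,e_{n+1}$. Theorem~A gives $\vol(P_EL_\lambda)=2\omega_{2m}$ for all $E\in\Gr_m(\CC^n)$ and all $\lambda$. The mean of $(h_{L_\lambda}^2-1)^2$ over the sphere is proportional to $n-1+\lambda^2$, so no two of these bodies are congruent. In particular, for $n\geq4$ there is a continuous family of pairwise non-congruent circled bodies with the same constant complex brightness.
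\end{example}

\begin{example}\label{ex:matrices}
Let $n=p^2$ with $p\geq2$, and let $K\subset\CC^n$ be the unit ball of the operator norm $\|\cdot\|$ on complex $p\times p$ matrices. Put $d=\vol(K)/\omega_{2n}\geq1$. By Theorem~B, $K$ has the same complex brightness as the ball $RB$ with $R^{2n-2}=d$. Hence
$$\frac{\vol(RB)}{\vol(K)}=\frac{R^{2n}}d=d^{1/(n-1)}\geq d^{1/n}.$$
The number $d$ is the mean of $\|u\|^{-2n}$ over $S^{2n-1}$. By Jensen's inequality, $d^{-1/n}$ is at most the mean of $\|u\|^2$. A standard Gaussian $p\times p$ matrix $G$ satisfies $\mathbb E|G|^2=p^2$ and $\mathbb E\|G\|^2\leq c\,p$ with an absolute constant $c$, so this mean is at most $c/p$. We conclude that
$$\vol(RB)\geq c^{-1}\sqrt n\,\vol(K),$$
although the two bodies have projections of equal volume onto every complex hyperplane.
\end{example}

Shephard's problem asks whether a symmetric body with smaller projections has smaller volume. In $\RR^n$ the answer is negative, as was shown by Petty \cite{petty67} and Schneider \cite{schneider67} for hyperplanes and by Goodey and Zhang \cite{goodey_zhang98} for subspaces of intermediate dimension. Ball \cite{ball91} found that for hyperplanes the volumes can differ by a factor of order $\sqrt n$. In Example~\ref{ex:matrices} the same factor occurs with equal projection volumes.

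For circled bodies and complex lines the answer is affirmative, since smaller projections mean inclusion. Theorem~A gives a negative answer for $m>n/2$. A perturbation argument, in the spirit of the polytopal counterexamples in the real case, covers all remaining cases as well.

\begin{proposition}
For all $2\leq m\leq n-1$ there are circled convex bodies $K,L\subset\CC^n$ such that $\vol(K)>\vol(L)$ and $\vol(P_EK)<\vol(P_EL)$ for every $E\in\Gr_m(\CC^n)$.
\end{proposition}

\begin{proof}
We denote the surface area measure of a convex body $C$ by $S_C$ and call the sets $\{e^{it}v\colon t\in\RR\}$, $|v|=1$, Hopf circles. Since $m\geq2$, a Hopf circle is a null set in $S^{2m-1}$. By the weak continuity of surface area measures and compactness, there is $\delta>0$ with the following property: if $C\subset\CC^m$ is a convex body with $B\subset C\subset(1+\delta)B$, then the $2\delta$-neighborhood of any Hopf circle has $S_C$-measure at most $\omega_{2m}$.

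Choose unit vectors $u_1,\ldots,u_k\in\CC^n$, $k>m$, such that any $m+1$ of them are linearly independent and
$$L=\{x\colon|(x,u_j)|\leq1\text{ for all }j\}$$
is contained in $(1+\delta)B$. The measure $S_L$ is concentrated on the Hopf circles through the $u_j$, and $h_L=1$ on these circles. Choose $0<\eta<\delta$ so small that no $E\in\Gr_m(\CC^n)$ meets more than $m$ of their $\eta$-neighborhoods in the sphere. Let $0\leq f\leq1$ be a continuous circled function on $S^{2n-1}$ which equals $1$ on the circles and is supported in these neighborhoods. For $\varepsilon>0$ put
$$K_\varepsilon=\{x\colon\langle x,v\rangle\leq h_L(v)+\varepsilon f(v)\text{ for all }v\in S^{2n-1}\}.$$
Aleksandrov's variational formula \cite[Lemma~7.5.3]{schneider14} gives
$$\vol(K_\varepsilon)=\vol(L)+\varepsilon\int f\,dS_L+o(\varepsilon)=\big(1+2n\varepsilon+o(\varepsilon)\big)\vol(L).$$

Now let $E\in\Gr_m(\CC^n)$ and $C=P_EL$. The support of $f|_E$ is covered by the $2\delta$-neighborhoods of at most $m$ Hopf circles of $E$. Hence $\int f\,dS_C\leq m\,\omega_{2m}\leq m\vol(C)$, and Minkowski's first inequality in $E$ yields
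$$\Big(\frac{\vol(P_EK_\varepsilon)}{\vol(C)}\Big)^{1/(2m)}\leq\frac1{2m\vol(C)}\int(h_L+\varepsilon f)\,dS_C\leq1+\frac\varepsilon2.$$
For small $\varepsilon$, the body $K=(1+3\varepsilon/4)^{-1}K_\varepsilon$ therefore has the required properties.
\end{proof}

\end{document}
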